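# Bass delooping without contracted functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück and Steimle proved that a $c$-contracted functor $E$ from additive categories to spectra has a universal delooping $E[\infty]$ satisfying the Bass–Heller–Swan decomposition in all degrees. We give a short proof. The cofibre of the Bass–Heller–Swan map is bounded above, delooping commutes with forming this cofibre, and delooping kills every functor that is bounded above. The natural retractions, which are half of the original hypothesis and drive most of the original proof, turn out to be unnecessary.

## 1. Introduction

Let $E$ be a functor from small additive categories to spectra. Statements about $\pi_iE$ are meant for all additive categories $\mathcal A$ at once. Put $ZE(\mathcal A)=E(\mathcal A[t,t^{-1}])$. Let $N_\pm E(\mathcal A)$ be the homotopy fibre of the map $E(\mathcal A[t^{\pm1}])\to E(\mathcal A)$ given by $t^{\pm1}\mapsto0$.

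Let $\mathcal I$ be the groupoid with objects $0,1$ and exactly one morphism between any two objects. Call $E$ *invariant* if $E(\mathcal A\times\mathcal I)\to E(\mathcal A)$ is always a weak equivalence. This holds whenever $E$ sends equivalences to weak equivalences.

An invariant functor has a *Bass–Heller–Swan map* $\beta\colon BE\to ZE$, where $BE$ is a model for $(E\wedge S^1_+)\vee N_+E\vee N_-E$. It also has a map $s\colon E\to TE$, where $TE$ is the loop spectrum of the cofibre of $E\vee N_+E\vee N_-E\to ZE$. Both maps are constructed in §2. The *delooping* is
$$d\colon E\longrightarrow E[\infty]=\operatorname{hocolim}\bigl(E\xrightarrow{s_E}TE\xrightarrow{s_{TE}}T^2E\to\cdots\bigr).$$
An invariant functor is *$\infty$-contracted* if $\beta$ is a weak equivalence.

**Theorem.** *Let $E$ be invariant, let $n\in\mathbb Z$, and suppose that $\pi_i\beta_E$ is bijective for all $i>n$. Then:*

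1. *$\pi_id$ is bijective for all $i\ge n$.*
2. *$E[\infty]$ is $\infty$-contracted.*
3. *$E$ is $\infty$-contracted if and only if $d$ is a weak equivalence.*
4. *In the homotopy category of functors, every morphism $f\colon E\to F$ to an $\infty$-contracted functor factors uniquely as $f=g\circ d$. If $\pi_if$ is bijective for all large $i$, then $g$ is an isomorphism.*

### Previous results

With $n=-c$, parts (1)–(3) are the main theorem of Lück and Steimle [LS1, Theorem 3.4], and (4) is their universal property [LS1, 3.7 and 3.8]. They make two further assumptions:

- $E$ carries a natural homotopy that strengthens invariance (see §4).
- The map $\pi_i(E\vee N_+E\vee N_-E)\to\pi_iZE$ has a natural retraction for **every** $i\in\mathbb Z$.

Their proof shows that each application of $T$ extends the range of the decomposition by one degree. To continue the induction, it constructs retractions for $TE$ in all degrees by a long diagram chase [LS1, Lemma 2.8]. Their Remark 3.5 explains why this induction needs all the retractions.

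The method goes back to Bass's contracted functors [B, XII.7] and, for spectra, to Thomason and Trobaugh [TT, §6]. See also [W, IV.10], [BM, §9] and [C, §2]. Later delooping theorems treat other settings under other hypotheses: descent or localization in [R, CK], and a retraction in [AI]. I know of no other proof of the theorem of [LS1] in its generality.

Kerz, Saito and Tamme [KST, §4.4] study an analytic Bass construction for modules over $K$-theory. They observe that $m$ consecutive transition maps factor through the homotopy groups, $m$ degrees higher, of an $m$-variable Laurent extension. This is the idea behind Lemma 2 below. They explicitly do not claim that their general construction satisfies the fundamental theorem.

### What is new

The new step is to apply that idea to the cofibre $DE$ of $\beta$ itself:
$$D(E[\infty])\simeq(DE)[\infty]\simeq *.$$
We never show that a finite stage $T^kE$ is better than $E$. The induction on contractedness therefore disappears, and so does the retraction hypothesis. The theorem becomes strictly stronger, as the example in §4 shows. In applications there are no retractions to construct.

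The proof in §§2–3 uses only basic properties of spectra. In §4 we check that our model agrees with that of [LS1]. In §5 we recover the non-connective $K$- and Nil-spectra.

## 2. The construction

We use sequential spectra and form cylinders, cones, telescopes, $\Sigma$ and $\Omega$ levelwise. We need the following standard facts (see [MMSS, Theorem 7.4]):

- Cones and fibres give long exact sequences of homotopy groups.
- $\pi_*$ takes wedges to sums and telescopes to colimits.
- $\Sigma$ and $\Omega$ are inverse up to weak equivalence.

The homotopy category of functors is obtained by inverting the objectwise weak equivalences, in a larger universe. We write $E\le n$ if $\pi_iE=0$ for all $i>n$.

For a small category $C$, let $\mathcal A[C]$ have objects $(A,c)$ and morphism groups $\mathcal A(A,A')\otimes\mathbb Z[C(c,c')]$. We use five choices of $C$: the point, the groupoid $\mathcal I$, and the monoids $\mathbb N$, $-\mathbb N$ and $\mathbb Z$. They give
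$$\mathcal A,\qquad \mathcal A\times\mathcal I,\qquad \mathcal A[t],\qquad \mathcal A[t^{-1}],\qquad \mathcal A[t,t^{-1}].$$
These *five operations* commute: there is an isomorphism
$$\mathcal A[C][C']\cong\mathcal A[C'][C],\tag{2.1}$$
natural in $\mathcal A$, $C$ and $C'$.

There are four inclusions
$$i_+\colon\mathcal A\to\mathcal A[t],\qquad i_-\colon\mathcal A\to\mathcal A[t^{-1}],\qquad j_0,j_1\colon\mathcal A\to\mathcal A\times\mathcal I .$$
Apply $E$ to this diagram and let $BE(\mathcal A)$ be the homotopy colimit. Explicitly, take the wedge of the four values of $E$ and attach one cylinder $E(\mathcal A)\wedge[0,1]_+$ for each arrow.

The diagram maps compatibly to $\mathcal A[t,t^{-1}]$. On $\mathcal A\times\mathcal I$ we use the functor $h$ that sends the arrow $0\to1$ to $t$, and elsewhere we use the inclusions. This defines $\beta\colon BE\to ZE$.

Let $PE\subset BE$ be obtained by omitting the cylinder of $j_1$. Orient that cylinder towards $E(\mathcal A)$, and let $p\colon BE\to BE/PE=\Sigma E$ be the quotient map. Define $LE$ as the double mapping cylinder, giving a homotopy pushout
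$$\begin{array}{ccc}
BE&\xrightarrow{\ \beta\ }&ZE\\
{\scriptstyle p}\downarrow&&\downarrow{\scriptstyle q}\\
\Sigma E&\xrightarrow{\ s'\ }&LE.
\end{array}$$
Put $TE=\Omega LE$, let $s\colon E\to TE$ be adjoint to $s'$, and put $DE=\operatorname{cone}(\beta)$. The square gives cofibre sequences
$$PE\to ZE\xrightarrow{q}LE,\qquad\qquad \Sigma E\xrightarrow{s'}LE\to DE.\tag{2.2}$$

These constructions, and the telescope $E[\infty]$, are functorial in an arbitrary $E$ and preserve weak equivalences. By (2.1) they preserve invariance.

Now let $E$ be invariant. Since $E(j_0)$ is a weak equivalence and evaluation at zero retracts $i_\pm$, the canonical map
$$E\vee N_+E\vee N_-E\to PE\tag{2.3}$$
is a weak equivalence. Here $\pi_iN_\pm E(\mathcal A)$ is the kernel of the split surjection $\pi_iE(\mathcal A[t^{\pm1}])\to\pi_iE(\mathcal A)$.

There is also a natural exact sequence
$$0\to\pi_iPE\to\pi_iBE\xrightarrow{p_*}\pi_{i-1}E\to0.\tag{2.4}$$
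Indeed, the boundary map of $PE\to BE\to\Sigma E$ is the difference of the two attaching maps of the omitted cylinder. In $PE$ these are homotopic to $E(j_0)$ and $E(j_1)$. They agree on homotopy groups because both are sections of the weak equivalence $E(\mathcal A\times\mathcal I)\to E(\mathcal A)$.

## 3. Proof of the theorem

In the three lemmas, $E$ and $F$ are arbitrary invariant functors.

**Lemma 1.** *There are weak equivalences $DT^kE\to T^kDE$ compatible with the transition maps. Hence $D(E[\infty])\simeq(DE)[\infty]$.*

*Proof.* Both $DE(\mathcal A)$ and $LE(\mathcal A)$ are glued by fixed recipes from pieces $E(\mathcal A[C])\wedge X$, with $X$ a finite complex. Colimits commute with each other and with $-\wedge X$. So (2.1) gives an isomorphism $DLE\cong LDE$ that restricts to $D\Sigma E\cong\Sigma DE$.

Since $D$ commutes with $\Sigma$ and preserves weak equivalences, the canonical map $D\Omega\to\Omega D$ is a weak equivalence. We obtain a natural weak equivalence $\tau\colon DTE\to TDE$ with $\tau\circ D(s_E)=s_{DE}$. Iterate it, and use that $D$ commutes with telescopes. ∎

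**Lemma 2.** *If $F\le r$, then $T^kF\le r$ for all $k$, and $F[\infty]\simeq *$.*

*Proof.* We have $ZF\le r$, and $PF\le r$ by (2.3). By (2.2), $LF\le r+1$, so $TF\le r$. This proves the first claim.

We show by induction on $m$, for all $r$ and all invariant $F\le r$ simultaneously, that
$$\pi_iF\to\pi_iT^mF\quad\text{is zero for } i>r-m.\tag{3.1}$$
The case $m=0$ is the hypothesis. Assume the statement for $m$, and let $i>r-m-1$.

Since $s'p\simeq q\beta$ and $p_*$ is surjective, the image of $\pi_iF$ in $\pi_iTF$ lies in the image of
$$(\Omega q)_*\colon\pi_i\Omega ZF\to\pi_iTF.$$
But $\Omega ZF\le r-1$, so $\pi_i\Omega ZF\to\pi_iT^m\Omega ZF$ is zero by induction. By naturality, the image of $(\Omega q)_*$ dies in $\pi_iT^m(TF)$. This proves (3.1) for $m+1$.

Applying (3.1) to each $T^kF$ gives $\operatorname{colim}_k\pi_iT^kF=0$ for every $i$. ∎

The last lemma is Bass's dimension shift, which is also used in [LS1, Lemma 3.6].

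**Lemma 3.** *Let $f\colon E\to F$ be a morphism in the homotopy category. If $\pi_i\beta_E$, $\pi_i\beta_F$ and $\pi_if$ are bijective, then so is $\pi_{i-1}f$. In particular, a morphism of $\infty$-contracted functors that is bijective in high degrees is bijective in all degrees.*

*Proof.* As $\pi_if$ is bijective on every additive category, so are $\pi_iZf$ and, by (2.3), $\pi_iPf$. The assumption on $\beta$ then makes $\pi_iBf$ bijective. Apply the five lemma to (2.4). ∎

**Proof of the Theorem.** The hypothesis gives $DE\le n+1$.

(2) By Lemmas 1 and 2, $D(E[\infty])\simeq(DE)[\infty]\simeq *$.

(1) The same lemmas give $DT^kE\simeq T^kDE\le n+1$ for every $k$. By (2.2) there is an exact sequence
$$\pi_{i+2}DT^kE\to\pi_iT^kE\xrightarrow{s_*}\pi_iT^{k+1}E\to\pi_{i+1}DT^kE.$$
Its outer terms vanish for $i>n$. So $\pi_id$ is bijective for $i>n$. By (2), Lemma 3 applies to $d$ with $i=n+1$ and gives degree $n$.

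(3) If $E$ is $\infty$-contracted, then (1) applies for every $n$. The converse follows from (2).

(4) Write $QE=E[\infty]$. Since $Q$ preserves weak equivalences, $Q$ and $d$ pass to the homotopy category. By (3), $d_F$ is invertible, and $g=d_F^{-1}\circ Qf$ satisfies $g\circ d_E=f$.

For uniqueness, the identity $Q(d_E)\circ d_E=d_{QE}\circ d_E$ and (1) show that $Q(d_E)$ is bijective in high degrees. It is therefore invertible by (2) and Lemma 3. Any $g$ with $g\circ d_E=f$ then satisfies
$$g=d_F^{-1}\circ Qg\circ d_{QE}=d_F^{-1}\circ Qf\circ Q(d_E)^{-1}\circ d_{QE},$$
so it is unique. If $f$ is bijective in high degrees, then so is $g$ by (1), and Lemma 3 applies. ∎

## 4. Agreement with the model of Lück and Steimle

Condition 1.1 of [LS1] asks for a natural homotopy
$$u\colon E(\mathcal A)\wedge[0,1]_+\to E(\mathcal A\times\mathcal I)$$
from $E(j_0)$ to $E(j_1)$. A natural isomorphism between functors $\mathcal A\to\mathcal B$ is a functor $\mathcal A\times\mathcal I\to\mathcal B$, so $u$ turns it into a homotopy. Hence $E$ is invariant.

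Their Bass–Heller–Swan map is
$$\beta'\colon B'E=(E\wedge S^1_+)\vee N_+E\vee N_-E\to ZE.$$
It is given on the first summand by the loop $E(h)\circ u$, and on the others by the inclusions.

Define $\kappa\colon B'E\to BE$ by the canonical maps on $N_\pm E$. On $E\wedge S^1_+$, let it run along the cylinder of $j_0$, then through $u$, and then back along the cylinder of $j_1$. It restricts to (2.3), and on the quotients it induces a degree one reparametrization of $\Sigma E$. So $\kappa$ is a weak equivalence.

Moreover, $\beta\kappa$ and $p\kappa$ differ from $\beta'$ and the collapse map $B'E\to\Sigma E$ only by reparametrizing the circle. Thus the two Bass–Heller–Swan maps are equivalent. So are the two maps $s'$, since theirs is the homotopy cobase change of $\beta'$ along the collapse map.

Let $E[k]$ denote their tower. Applying this comparison at each stage gives isomorphisms $E[k]\cong T^kE$ in the homotopy category, compatible with the transition maps. Statements (1) and (2) involve only $\operatorname{colim}\pi_*E[k]$ and $\operatorname{colim}\pi_*DE[k]$, so they hold for their telescope. By (4), it is isomorphic to ours under $E$. **The Theorem therefore holds verbatim for the construction of [LS1].**

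Our model also inherits $u$. The construction $(-)[\infty]$ preserves natural homotopies and commutes with precomposition by $-\times\mathcal I$. Applying it to $u$ gives the required homotopy for $E[\infty]$, compatibly with $d$.

**Example (the retractions are not automatic).** Let $G(\mathcal A)$ be the free abelian group on isomorphism classes of endomorphisms in $\mathcal A$, modulo the classes of automorphisms. The Eilenberg–Mac Lane functor $E=HG$ admits a constant homotopy $u$ and satisfies our hypothesis with $n=1$.

Take $\mathcal A$ to be the finitely generated free abelian groups. The endomorphisms $t$ and $t^2$ of $\mathbb Z$ give a nonzero class $[t]-[t^2]\in\pi_0N_+E(\mathcal A)$ that dies in $\pi_0ZE(\mathcal A)$. So $E$ is not $c$-contracted for any $c$.

## 5. Non-connective $K$- and Nil-spectra

We now recover [LS1, Theorems 4.2 and 6.2]. Let $K$ be connective $K$-theory. It has a homotopy $u$ by [Wa, Proposition 1.3.1]. Write $\bar{\mathcal A}$ for the idempotent completion of $\mathcal A$.

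For an automorphism $\Phi$ of $\mathcal A$, let $\mathcal A_\Phi[x^{\pm1}]\subset\mathcal A_\Phi[x,x^{-1}]$ be the twisted polynomial and Laurent categories. A functor $E$ with a homotopy $u$ has a twisted Bass–Heller–Swan map
$$\beta_E^\Phi\colon \operatorname{Torus}\bigl(E(\Phi^{-1})\bigr)\vee NE(\mathcal A_\Phi[x])\vee NE(\mathcal A_\Phi[x^{-1}])\to E(\mathcal A_\Phi[x,x^{-1}]).$$
Here $NE$ is the homotopy fibre of evaluation at zero. The map on the mapping torus comes from the natural isomorphism $\mathrm{id}\cdot x\colon\Phi^{-1}A\to A$. For $\Phi=\mathrm{id}$ we get $\beta'$.

Let $\operatorname{Nil}(\mathcal A,\Phi)$ be the category of nilpotent morphisms $\Phi A\to A$. A sequence in it is exact if it is split exact on underlying objects.

We use two published results on connective $K$-theory. Both are also inputs in [LS1].

- **Cofinality** [W, IV.6.4.1]. Let $\mathcal B\subset\mathcal C$ be a full exact subcategory, closed under extensions, such that every object of $\mathcal C$ is a summand of an object of $\mathcal B$. Then $K_i(\mathcal B)\to K_i(\mathcal C)$ is bijective for $i\ge1$.
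- **The connective decomposition** [LS2, Theorem 0.4]. If $\mathcal A$ is idempotent complete, then $\beta_K^\Phi$ is a weak equivalence, and there is a natural zigzag of weak equivalences $K(\operatorname{Nil}(\mathcal A,\Phi))\simeq K(\mathcal A)\vee\Omega NK(\mathcal A_\Phi[x])$.

**Corollary A.** *The functor $K^\infty=K[\infty]$ is $\infty$-contracted, and $K\to K^\infty$ is bijective on $\pi_i$ for $i\ge1$. These properties determine $K^\infty$ up to unique isomorphism under $K$ in the homotopy category. Moreover, $\pi_0K^\infty(\mathcal A)\cong K_0(\bar{\mathcal A})$, and $K^\infty$ sends cofinal inclusions to weak equivalences.*

*Proof.* Each inclusion $\mathcal A[C]\subset\bar{\mathcal A}[C]$ is cofinal. The two cited results and (2.4) therefore make $\pi_i\beta_K$ bijective for $i>1$. Apply the Theorem with $n=1$.

For $\bar K(\mathcal A)=K(\bar{\mathcal A})$, the same comparison works for $i>0$, because the right-hand term of (2.4) in degree one is now $K_0(\bar{\mathcal A})$. So $\pi_0\bar K[\infty]\cong\pi_0\bar K$ by (1), and $K^\infty\simeq\bar K[\infty]$ by (4).

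Finally, $\bar K$ inverts cofinal inclusions and the five operations preserve them. Hence $\bar K[\infty]$ inverts them too. ∎

The five operations also act on pairs $(\mathcal A,\Phi)$, with $\Phi$ acting on coefficients. Sections 2 and 3 apply unchanged to functors of pairs. Put $K^\infty_{\operatorname{Nil}}=(K\circ\operatorname{Nil})[\infty]$.

**Corollary B.** *For every $(\mathcal A,\Phi)$, the map $\beta^\Phi_{K^\infty}$ is a weak equivalence, and there is a natural zigzag of weak equivalences*
$$K^\infty_{\operatorname{Nil}}(\mathcal A,\Phi)\simeq K^\infty(\mathcal A)\vee\Omega NK^\infty(\mathcal A_\Phi[x]).$$
*The map $K(\operatorname{Nil}(\mathcal A,\Phi))\to K^\infty_{\operatorname{Nil}}(\mathcal A,\Phi)$ is bijective on $\pi_i$ for $i\ge1$, and also for $i=0$ if $\mathcal A$ is idempotent complete.*

*Proof.* Twisted extensions commute with the five operations. So $K^\infty(\mathcal A)$, $K^\infty(\mathcal A_\Phi[x^{\pm1}])$ and $K^\infty(\mathcal A_\Phi[x,x^{-1}])$ are $\infty$-contracted functors of pairs. Since $D$ preserves cofibre sequences, the same holds for wedges, loops, fibres and mapping tori formed from them.

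By Corollary A and the two cited results, $\beta^\Phi_{K^\infty}$ is bijective on $\pi_i$ for $i\ge2$. Lemma 3 makes it a weak equivalence.

The subcategory $\operatorname{Nil}(\mathcal A,\Phi)\subset\operatorname{Nil}(\bar{\mathcal A},\Phi)$ is closed under extensions up to isomorphism. It is cofinal, as one sees by adding a complementary summand with the zero morphism. Consider the natural zigzag
$$\begin{aligned}
K(\operatorname{Nil}(\mathcal A,\Phi))\to K(\operatorname{Nil}(\bar{\mathcal A},\Phi))&\simeq K(\bar{\mathcal A})\vee\Omega NK(\bar{\mathcal A}_\Phi[x])\\
&\to K^\infty(\bar{\mathcal A})\vee\Omega NK^\infty(\bar{\mathcal A}_\Phi[x])\\
&\xleftarrow{\ \simeq\ }K^\infty(\mathcal A)\vee\Omega NK^\infty(\mathcal A_\Phi[x]).
\end{aligned}$$
By cofinality and Corollary A, it is bijective on $\pi_i$ in the stated ranges. Its target is $\infty$-contracted. By (2.4), the invariant functor $K\circ\operatorname{Nil}$ therefore satisfies the hypothesis of the Theorem with $n=1$. Part (4) identifies its delooping with the target, compatibly with $d$. ∎
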